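\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{\bf DERIVATIONS OF NON COMMUTATIVE ARENS ALGEBRAS: AN ELEMENTARY PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\tau$ be a faithful normal semi-finite trace on a von Neumann algebra $M$, and put $L^{\omega}_s(M,\tau)=\bigcap_{p\geq s}L^p(M,\tau)$. Albeverio, Ayupov and Kudaybergenov showed that elements of $M+L^{\omega}_2(M,\tau)$ implement all derivations of the Arens algebra $L^{\omega}(M,\tau)=L^{\omega}_1(M,\tau)$, of $L^{\omega}_2(M,\tau)$, and of $M+L^{\omega}_2(M,\tau)$ itself. We give one short proof of all three statements. It uses basic facts about $L^p$-spaces, the closed graph theorem, the uniform boundedness principle, weak compactness of balls and the parallelogram law. No earlier theorem on derivations is needed.
\end{abstract}

\section*{\centering 1. Introduction}

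This note gives an elementary proof of the description of derivations on non commutative Arens algebras.

A \emph{derivation} of a complex algebra $\mathcal A$ is a linear map $d:\mathcal A\to\mathcal A$ which obeys the Leibniz rule $d(xy)=d(x)y+xd(y)$. If $\mathcal A$ is an ideal of an algebra $\mathcal B$ and $a\in\mathcal B$, then $d_a(x)=ax-xa$ is a derivation of $\mathcal A$. It is called \emph{spatial}, and \emph{inner} when $a$ can be chosen in $\mathcal A$.

For bounded operators there are two classical results:

-- von Neumann algebras have only inner derivations (Kadison and Sakai, see [15]);

-- derivations from a $C^*$-algebra into a Banach bimodule are continuous (Ringrose [14]).

Among algebras of unbounded operators a natural test case is the algebra $\bigcap_{p\geq1}L^p(0,1)$ of Arens [2], together with its non commutative version $L^{\omega}(M,\tau)$, due to Inoue [11]. Albeverio, Ayupov and Kudaybergenov [1, Theorems 3.2, 3.7, 3.8] found that the derivations of
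$$L^{\omega}(M,\tau),\qquad L^{\omega}_2(M,\tau),\qquad M+L^{\omega}_2(M,\tau)$$
are exactly the maps $d_a$ with $a\in M+L^{\omega}_2(M,\tau)$. Their proof puts a Fr\'echet topology on the last algebra and describes a predual by means of Banach pairs. It then applies the theorems of Ringrose and Ryll-Nardzewski. The non-unital algebras are reached through two further continuity results.

The case of a finite trace was treated again in [3], with the Ryll-Nardzewski theorem. Ber, Chilin and Sukochev [6] proved that derivations from $M$ into Banach bimodules of locally measurable operators are inner. They deduce this from their theory of continuous derivations on the algebra of all such operators. For derivations of $C^*$-subalgebras into symmetric spaces see [10] and [9]. All these results concern derivations defined on a $C^*$-algebra or on an algebra containing $M$, while $L^{\omega}(M,\tau)$ does not contain $M$ if $\tau(\mathbf 1)=\infty$. Derivations of another non-unital algebra, that of $\tau$-compact operators, are described in [4] with the help of Sakai's theorem.

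Our aim is to prove the whole result of [1] (Theorem 3.4 below) without these tools. We put no topology on the three algebras, use no predual of $M+L^{\omega}_2(M,\tau)$, and do not prove beforehand that $d$ is continuous on its domain. The simplification comes from the estimate
$$\|d(x)y\|_p\leq C_p\|x\|_\infty(\|y\|_\infty+\|y\|_s),$$
where $x$ is supported by a projection of finite trace and $C_p$ does not depend on that projection. By this estimate, the element which implements $d$ on a corner of finite trace can exceed a fixed level only on a spectral projection of trace at most $1$. One spectral cut therefore splits it into a part bounded in $M$ and a part bounded in every $L^p$, uniformly over all corners.

Several ingredients are borrowed. The passage from corners of finite trace to a weak limit is the plan of [1]. The affine action of the unitary group is also used there, and goes back to Johnson and Ringrose [12]. The Chebyshev centre is a classical source of fixed points [7, Chapter II.2], and was applied to derivations in [5]. Lemma 3.1 is a gliding hump argument of the kind usual in automatic continuity (cf. [14], [4, Section 3]). Large values of a derivation are confined to small projections in [6] and [4] as well, there by maximality arguments. The truncation at the end of our proof appears, for commutative algebras, in [3, Proposition 3.11].

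Section 2 fixes the notation and proves three standard lemmas. Section 3 contains the proof of the theorem and its consequences.

\section*{\centering 2. Non commutative Arens algebras}

Throughout, $M$ is a von Neumann algebra and $\tau$ is a faithful normal semi-finite trace on it. Sums and products are taken in the algebra of $\tau$-measurable operators. We write $L^p=L^p(M,\tau)$, and $\|\cdot\|_\infty$ for the norm of $M$. We use freely the completeness of $L^p$, the duality $(L^1)^*=M$, the H\"older inequality, and the identity $\tau(xy)=\tau(yx)$ for $x\in M$, $y\in L^1$ (see [8], [13]).

For real $s\geq1$ put
$$L^{\omega}_s=\bigcap_{s\leq p<\infty}L^p,\qquad L^{\omega}=L^{\omega}_1,\qquad \mathcal B=M+L^{\omega}.$$

Let $P$ be the set of projections of finite trace in $M$. It is directed upwards, because $\tau(e\vee f)\leq\tau(e)+\tau(f)$, and its supremum is $\mathbf 1$. The set
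$$F=\bigcup_{e\in P}eMe$$
consists of the elements of $M$ whose (mutually equivalent) left and right supports belong to $P$. It is a $*$-ideal of $M$, contained in $L^{\omega}$. The H\"older inequality gives
$$\|x\|_p\leq\tau(e)^{\frac1p-\frac1r}\|x\|_r\qquad\mbox{if } x=xe,\ \ 0\neq e\in P,\ \ 1\leq p\leq r.\eqno(1)$$

\textbf{Lemma 2.1.} \emph{The space $\mathcal B$ is an algebra. For each $s\geq1$, $L^{\omega}_s$ is an ideal of $\mathcal B$, and $\mathcal B=M+L^{\omega}_s$.}

Proof. Let $x\in L^{\omega}_s$ and $q=\chi_{(1,\infty)}(|x|)$. Then $\tau(q)\leq\|x\|_s^s<\infty$, so $xq\in L^{\omega}$ by (1). Also $x(\mathbf 1-q)\in M$. Thus $L^{\omega}\subset L^{\omega}_s\subset\mathcal B$. The rest follows from the inequalities $\|xy\|_p\leq\|x\|_{2p}\|y\|_{2p}$ and $\|mx\|_p,\|xm\|_p\leq\|m\|_\infty\|x\|_p$. $\blacksquare$

\medskip
\textbf{Lemma 2.2.} \emph{Let $1\leq p<\infty$.}

(\emph{i}) \emph{If $x\in\mathcal B$ or $x\in L^p$, and $\tau(xz)=0$ for all $z\in F$, then $x=0$.}

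(\emph{ii}) \emph{For each $r>0$ the set $\{x\in L^2:\|x\|_p\leq r\}$ is convex and weakly closed in $L^2$.}

Proof. (\emph{i}) For $e\in P$ we have $xe\in L^1$. If $xe=v|xe|$ is the polar decomposition, then $\|xe\|_1=\tau(xev^*)=0$. Since $\sup P=\mathbf 1$, we get $x=0$.

(\emph{ii}) It suffices to note that for $x\in L^2$, with $1/p+1/p'=1$,
$$\|x\|_p=\sup\{|\tau(xz)|: z\in F,\ \|z\|_{p'}\leq1\}\in[0,\infty].$$
Here ``$\geq$'' is the H\"older inequality. For ``$\leq$'' write $x=v|x|$ and take for $z$ the normalized elements $|x|^{p-1}\chi_{(1/n,n)}(|x|)v^*$, $n\to\infty$. $\blacksquare$

\medskip
\textbf{Lemma 2.3.} \emph{Let $O$ be a non-empty bounded subset of a Hilbert space $H$, with closed convex hull $K$. Some point of $K$ is fixed by all affine maps $T:H\to H$ such that $T(O)=O$ and $\|Tx-Ty\|\leq\|x-y\|$ for all $x,y$.}

Proof. The function $\rho(x)=\sup_{w\in O}\|x-w\|^2$ is continuous. By the parallelogram law,
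$$\inf_K\rho+\tfrac14\|x-y\|^2\leq\rho\Big(\frac{x+y}2\Big)+\tfrac14\|x-y\|^2\leq\frac{\rho(x)+\rho(y)}2,\qquad x,y\in K.$$
Hence minimizing sequences are Cauchy, and $\rho$ attains its minimum on $K$ at exactly one point $a$. For $T$ as above we have $Ta\in K$ and $\rho(Ta)=\sup_{w\in O}\|Ta-Tw\|^2\leq\rho(a)$. So $Ta=a$. $\blacksquare$

\section*{\centering 3. Derivations of Arens algebras}

In this section either $\mathcal A=L^{\omega}_s$ for some $s\geq1$, or $\mathcal A=\mathcal B$. In the second case we put $s=1$. We fix a derivation $d:\mathcal A\to\mathcal A$, with no continuity assumption. In both cases $\mathcal A$ contains $F$ and the Banach space
$$X=M\cap L^s,\qquad \|y\|_X=\|y\|_\infty+\|y\|_s,$$
since $F\subset X\subset L^{\omega}_s$.

If $x\in eMe$ with $e\in P$, then $d(x)=d(x)e+xd(e)$. As $L^{\omega}$ is an ideal of $\mathcal B$, it follows that $d(F)\subset L^{\omega}$. In particular $\varphi(x)=\tau(d(x))$ is a linear functional on $F$.

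\medskip
\textbf{Lemma 3.1.} \emph{$\tau(d(x))=0$ for all $x\in F$.}

Proof. Let $q\in P$. The equality $d(q)=d(q)q+qd(q)$ gives $qd(q)q=0$. So if $y\in M$ commutes with $q$, then $\tau(yd(q))=2\tau(yqd(q)q)=0$. Consequently
$$\varphi(q)=0,\qquad \varphi(yq)=\tau(d(y)q)\quad\mbox{if } y\in F,\ yq=qy.\eqno(2)$$

We may assume that $x=x^*\in eMe$, $e\in P$. For a Borel set $E\subset\mathbb R$ let $q_E$ be the corresponding spectral projection of $x$ in the algebra $eMe$. Since $d(x)\in L^1$, the formula
$$\mu(E)=\varphi(xq_E)=\tau(d(x)q_E)$$
defines a complex Borel measure, and $\mu(\mathbb R)=\varphi(x)$. It has no point masses, because $\mu(\{\lambda\})=\lambda\varphi(q_{\{\lambda\}})=0$.

Suppose that $\mu\neq0$. Then its support is infinite, so there are disjoint Borel sets $E_1,E_2,\dots$ with $\mu(E_n)\neq0$. Choose finite linear combinations $h_n$ of the projections $q_E$ with $\|x-h_n\|_\infty\leq|\mu(E_n)|/n$, and put
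$$y=\sum_{n=1}^\infty\frac n{\mu(E_n)}\,(x-h_n)q_{E_n}.$$
The terms are contractions with orthogonal supports. Hence the series converges strongly to an element $y\in eMe$, which commutes with every $q_{E_n}$. By (2) we have $\varphi(h_nq_{E_n})=0$, and so
$$n=\varphi(yq_{E_n})=\tau(d(y)q_{E_n})\leq\|d(y)\|_1\qquad\mbox{for all } n.$$
This is impossible. Thus $\mu=0$ and $\varphi(x)=0$. $\blacksquare$

\medskip
We can now prove the estimate announced in the Introduction.

\medskip
\textbf{Lemma 3.2.} \emph{For each $p\in[s,\infty)$ there is $C_p>0$ such that}
$$\|d(x)y\|_p\leq C_p\|x\|_\infty\|y\|_X,\qquad x\in F,\ y\in X.$$

Proof. Fix $y\in X$ and define a linear map on $M$ by
$$S_y(m)=d(my)-md(y).$$
It takes values in $L^p$. For $\mathcal A=L^{\omega}_s$ this holds because $d(my),d(y)\in L^p$. For $\mathcal A=\mathcal B$ it holds because $S_y(m)=d(m)y\in L^{\omega}$.

If $z\in F$, the Leibniz rule gives $S_y(m)z=d(myz)-md(yz)$, where $myz,yz\in F$. By Lemma 3.1,
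$$|\tau(S_y(m)z)|=|\tau(md(yz))|\leq\|m\|_\infty\|d(yz)\|_1.$$
So if $\|m_n\|_\infty\to0$ and $S_y(m_n)\to w$ in $L^p$, then $\tau(wz)=0$ for all $z\in F$, that is, $w=0$. By the closed graph theorem $S_y:M\to L^p$ is bounded.

Now consider the operators $y\mapsto d(x)y$ from $X$ to $L^p$, where $x\in F$ and $\|x\|_\infty\leq1$. Each of them is bounded, since $d(x)\in L^p$. The family is bounded at each point $y$, since $\|d(x)y\|_p=\|S_y(x)\|_p\leq\|S_y\|$. The uniform boundedness principle gives $C_p$. $\blacksquare$

\medskip
Next we implement $d$ on each corner, with bounds independent of the corner.

\medskip
\textbf{Lemma 3.3.} \emph{For each $e\in P$ there are $b_e\in M$ and $c_e\in L^{\omega}$ such that}
$$\|b_e\|_\infty\leq2C_s,\qquad \|c_e\|_p\leq2C_{\max\{p,s\}}\quad(1\leq p<\infty),\eqno(3)$$
\emph{and the element $a_e=b_e+c_e$ satisfies}
$$d(x)e=a_ex-xa_e,\qquad x\in eMe.\eqno(4)$$

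Proof. Let $U$ be the unitary group of $eMe$. Put $w_u=d(u)u^*$ for $u\in U$, and let $K$ be the closed convex hull of $O=\{w_u:u\in U\}$ in $L^2$. Every $w\in K$ satisfies
$$w=we,\qquad \|wq\|_p\leq C_p(1+\|q\|_s)\quad\mbox{for all } q\in P,\ p\geq s.\eqno(5)$$
Indeed, for $w=w_u$ this is Lemma 3.2 with $x=u$ and $y=u^*q$, and it passes to $K$ by Lemma 2.2 (\emph{ii}). Taking $q=e$, $p=2s$ in (5) and using (1), we see that $O$ is bounded in $L^2$.

For $u\in U$ the affine map $T_u(w)=uwu^*+w_u$ does not increase distances in $L^2$. The Leibniz rule gives $T_u(w_v)=w_{uv}$, so $T_u(O)=O$. By Lemma 2.3 there is $a_e\in K$ with
$$a_e=ua_eu^*+d(u)u^*,\qquad u\in U.$$
Multiplying on the right by $u$ and using $a_ee=a_e$, we get $a_eu=ua_e+d(u)e$. Since $U$ spans $eMe$, this proves (4).

It remains to split $a_e$. Put
$$q=\chi_{(2C_s,\infty)}(|a_e|),\qquad b_e=a_e(\mathbf 1-q),\qquad c_e=a_eq.$$
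Then $q\leq e$ and $\|b_e\|_\infty\leq2C_s$. Since $|a_eq|\geq2C_sq$, inequality (5) gives
$$2C_s\|q\|_s\leq\|a_eq\|_s\leq C_s(1+\|q\|_s).$$
Hence $\|q\|_s\leq1$, that is, $\tau(q)\leq1$. Now (5) yields $\|c_e\|_p\leq2C_p$ for $p\geq s$, and (1) yields $\|c_e\|_p\leq\|c_e\|_s\leq2C_s$ for $p<s$. $\blacksquare$

\medskip
The following theorem contains Theorems 3.2, 3.7 and 3.8 of [1], as well as the extension to $L^{\omega}_s$ stated there in Remark 4.

\medskip
\textbf{Theorem 3.4.} \emph{Let $\tau$ be a faithful normal semi-finite trace on a von Neumann algebra $M$. Let $\mathcal A$ be one of the algebras $L^{\omega}(M,\tau)$, $L^{\omega}_s(M,\tau)$ with $s\geq1$, or $M+L^{\omega}_2(M,\tau)$. For every derivation $d$ of $\mathcal A$ there is an element $a\in M+L^{\omega}(M,\tau)=M+L^{\omega}_2(M,\tau)$ such that}
$$d(x)=ax-xa,\qquad x\in\mathcal A.$$
\emph{In particular, $M+L^{\omega}_2(M,\tau)$ has only inner derivations.}

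Proof. By (3) the net $(b_e,c_e)_{e\in P}$ is bounded in $M\times L^2$. Pass to a subnet along which $b_e\to b$ $*$-weakly in $M$ and $c_e\to c$ weakly in $L^2$. By (3) and Lemma 2.2 (\emph{ii}) we have $c\in L^{\omega}$. Put $a=b+c\in\mathcal B$.

Let $x,z\in F$. For all sufficiently large $e$ we have $x,z\in eMe$, and then (4) gives
$$\tau(d(x)z)=\tau\big((a_ex-xa_e)z\big)=\tau\big(a_e(xz-zx)\big).$$
Since $xz-zx\in L^1\cap L^2$, the right side tends to $\tau(a(xz-zx))=\tau((ax-xa)z)$. By Lemma 2.2 (\emph{i}), the derivation $\delta=d-d_a$ of $\mathcal A$ vanishes on $F$.

Finally, let $x\in\mathcal A$ and $f_n=\chi_{[0,n]}(|x|)$. For $z\in F$ both $f_nz$ and $xf_nz$ belong to $F$, so
$$\delta(x)f_nz=\delta(xf_nz)-x\delta(f_nz)=0.$$
Hence $\delta(x)f_n=0$ for all $n$. Since $f_n\uparrow\mathbf 1$, we conclude that $\delta(x)=0$. $\blacksquare$

\medskip
Continuity, which is a step of the proof in [1], now becomes a consequence.

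\medskip
\textbf{Corollary 3.5.} \emph{Every derivation of $L^{\omega}_s(M,\tau)$ is continuous in the topology given by the norms $\|\cdot\|_p$, $p\geq s$. It is inner if $\tau$ is finite, and zero if $M$ is abelian.}

Proof. With $a=b+c$ as above,
$$\|d(x)\|_p\leq2\|b\|_\infty\|x\|_p+2\|c\|_{2p}\|x\|_{2p}.$$
If $\tau$ is finite, then $M\subset L^{\omega}$, so $a\in L^{\omega}_s$. If $M$ is abelian, then so is $\mathcal B$. $\blacksquare$

\medskip
\textbf{Remark 1.} The direct proof of Lemma 3.1 was given to keep the argument self-contained. One may instead apply Ringrose's theorem to the derivation $x\mapsto ed(x)e$ from $eMe$ into $eL^1e$. By (2) we have $\varphi(x)=\tau(ed(x)e)$ on $eMe$. So $\varphi$ is norm continuous there and vanishes on projections, and hence it is zero.

\medskip
\textbf{Remark 2.} The arXiv version of [1] states without details that the elements which implement $d$ on the corners form a bounded net, and it takes a fixed point in a $*$-weakly compact set. Here the bound is (3), and the only fixed point needed lies in a Hilbert space.

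\end{document}
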